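\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}

\title{Krylov subspace methods with logarithmically many global reductions: stable algorithms and lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give Krylov subspace algorithms that take $m$ steps with only $\lceil\log_2 m\rceil$ global reductions, and are provably \emph{stable} for every matrix. CG and GMRES use $\Theta(m)$ reductions. Their $s$-step variants use $\Theta(m/s)$, and roundoff restricts $s$.

Our first algorithm is randomized and encloses the spectrum, assuming only a bound on $\|A\|$. Our second uses the enclosure to solve linear systems, for any right-hand sides and shifts, with no reductions at all. Up to a polynomial prefactor, it attains the pseudospectral convergence bound for GMRES and Greenbaum's bound for finite precision CG. Logarithmically many bits of precision suffice.

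We also prove a lower bound. With polylogarithmic precision, Krylov methods need $\Omega(\log m/\log\log m)$ reductions to locate an eigenvalue of a symmetric matrix as accurately as $m$ steps allow, even if they may take polynomially many more steps. Our enclosure algorithm attains this bound.
\end{abstract}

\section{Introduction}

Each step of a Krylov method multiplies a vector by a sparse matrix and computes inner products. The product usually involves only neighboring processors, but the inner products require a reduction over the whole machine. An $s$-step method generates $s$ vectors and then performs all their reductions together. This application led Demmel, Grigori, Hoemmen and Langou to TSQR \cite{DGHL}, which orthogonalizes the $s$ vectors with one reduction. They observed that stability keeps $s$ essentially constant. If that is unavoidable, then dense factorizations can save an unbounded factor in latency, but Krylov solvers only a constant.

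We show that it is avoidable, if the goal is to attain the standard convergence bounds. Let $A$ be $n\times n$ with $\|A\|\le1$, and let $\Lambda_\eta$ be its $\eta$-pseudospectrum. For any fixed $\theta\in(0,1]$, we compute $x$ with
\begin{equation}\label{eq:intro}
\frac{\|b-Ax\|}{\|b\|}\le M^{300/\theta}
\Bigl(\min_{\deg p\le m,\ p(0)=1}\ \max_{z\in\Lambda_\eta}|p(z)|+u\Bigr),
\qquad M=O\Bigl(\frac{nm}{\eta\delta}\Bigr),
\end{equation}
using $(1+\theta)m+6$ products with $A$ and at most $\lceil\log_2m\rceil$ reductions. Here $\delta$ is the failure probability and $u\le M^{-300}$ is the roundoff level. Thus the average step size is $s=\Omega(m/\log m)$. Tables \ref{t:solve} and \ref{t:eig} summarize the costs.

\begin{table}[h]
\small\centering
\begin{tabular}{l|l|l|l}
 & \textsc{Enclose}+\textsc{Solve} & $s$-step methods & GMRES, CG\\ \hline
\# products with $A$ & $(1+\theta)m+O(1)$ & $O(m)$ & $m$\\
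\# vector flops, general & $O(nm^2)$ & $O(nm^2)$ & $O(nm^2)$\\
\# vector flops, Hermitian & $O(nm)$ & $O(nms)$ & $O(nm)$\\
\textbf{\# reductions} & $\mathbf{\lceil\log_2m\rceil}$ & $\mathbf{\Theta(m/s)}$ & $\mathbf{\Theta(m)}$
\end{tabular}
\caption{Cost of a degree $m$ approximation to $A^{-1}b$. Our algorithms also do replicated scalar work, polynomial in $m$ and $\log(1/u)$.}
\label{t:solve}
\end{table}

\begin{table}[h]
\small\centering
\begin{tabular}{l|l|l|l}
 & \textsc{Enclose} & Lanczos & Lower bound\\ \hline
\textbf{\# reductions} & $\mathbf{O(\log m/\log\log m)}$ & $\mathbf{\Theta(m)}$ & $\mathbf{\Omega(\log m/\log\log m)}$
\end{tabular}
\caption{Reductions for spectral localization at degree $m$, with polylogarithmic precision (Corollary \ref{c:tight}).}
\label{t:eig}
\end{table}

These are complexity results, with three limitations. The exponents are large, and we have neither optimized nor tested them. We match the minimax bound in \eqref{eq:intro}, not the iterates of exact GMRES, which can converge faster than that bound. Finally, the lower bound concerns eigenvalues, not a single linear system.

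We next review earlier work. The $s$-step methods of \cite{CG89,BHR,Hoemmen} have error bounds that involve the condition number of the generated basis \cite{CD,CM}. Increasing step sizes, updated bases and adaptive truncation help considerably in practice \cite{IE,Carson,XAD}, but give no a priori guarantee that $s$ can grow. Estimating a spectral region and then running a polynomial iteration is also an old idea \cite{Manteuffel,Saad,NRT,FF}; see \cite{BT} for a recent version on several intervals. To our knowledge, none of these methods is proved to reach the rate in \eqref{eq:intro} for all matrices with $o(m)$ reductions. Our contributions are the following.
\begin{itemize}
\item We maintain a \emph{certified outer} approximation of the pseudospectrum. Every basis is therefore safe to generate without looking at it.
\item We prove that one reduction refines this approximation enough to \emph{double} the usable degree, with no loss that accumulates across rounds.
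\item We prove a lower bound on reductions that holds even if all vector arithmetic is exact.
\end{itemize}
Several tools are borrowed: random test vectors for resolvent norms \cite{Dixon}, Arnoldi recurrences on discrete sets \cite{BNT}, greedy optimal designs \cite{Wynn}, error propagation through associated polynomials (as in \cite{MMS}), peak functions from H\"ormander's theorem \cite{Hormander}, and moment identities for composed polynomials \cite{BGH}.

\subsection{Outline}
Section \ref{s:terms} lists notation, Section \ref{s:motiv} explains the benchmark, and Section \ref{s:model} gives the machine model. Section \ref{s:alg} describes the algorithms. Section \ref{s:stab} proves stability and convergence, and Section \ref{s:perf} counts costs. Section \ref{s:lower} proves the lower bound. The appendices prove two lemmas about scalar polynomials.

\subsection{Future work}
A practical implementation would need much smaller exponents and a cheaper way to choose nodes. We also do not know whether one linear system can be solved at the same rate with fewer reductions than our enclosure uses.

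\section{List of terms and notation}\label{s:terms}

\begin{description}
\item[Norms] $\|\cdot\|$ is the 2-norm for vectors and square matrices. For $n\times2$ blocks, norms and inner products are Frobenius. Always $\|A\|\le1$.
\item[Pseudospectrum] $\Lambda_s=\{z:\sigma_{\min}(A-zI)\le s\}$. For $s\le1$ it lies in $\DD=\{|z|\le2\}$. Points within distance $t$ of $\Lambda_s$ lie in $\Lambda_{s+t}$.
\item[Inputs] A maximum degree $m$, numbers $\eta,\delta\in(0,1)$, and an integer $\beta\ge2$, the factor by which the degree grows per reduction.
\item[Parameters] $M$ is an integer with $M\ge c_0nm/(\eta\delta)$, where $c_0$ is a sufficiently large absolute constant. We put
\[
\xi=M^{-13},\qquad \rho=M^{-25},\qquad \nu=M^{-22\beta-23},
\]
and assume $u\le M^{-150\beta}$. Equation \eqref{eq:intro} is the case $\beta=2$.
\item[Node norm] For a finite set $Z\subset\CC$, $\|f\|_Z^2=|Z|^{-1}\sum_{w\in Z}|f(w)|^2$.
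\end{description}

\section{Motivation and convergence benchmark}\label{s:motiv}

Define
\begin{equation}\label{eq:g}
g(z)=\sup\Bigl\{\frac{\log^+|p(z)|}{\deg p}:\ \deg p\ge1,\ |p|\le1\text{ on }\Lambda_\eta\Bigr\}.
\end{equation}
This is the Green function of $\Lambda_\eta$ with pole at infinity, although we use only the definition. It gives
\begin{equation}\label{eq:bench}
e^{-mg(z)}\le\min_{\deg p\le m,\ p(z)=1}\ \max_{\Lambda_\eta}|p|.
\end{equation}
At $z=0$, the right side is the main factor in the pseudospectral bound for GMRES \cite{TE}. For Hermitian $A$, it is at most $e^{O(1)}$ times the minimax value on real intervals of radius $m\eta$ about the eigenvalues, by Bernstein's inequality. Such intervals are the basis of Greenbaum's bound for finite precision CG \cite{Greenbaum}. Every point of $\Lambda_\eta$ is an eigenvalue of some $A+E$ with $\|E\|\le\eta$. So no residual polynomial of degree $m$ beats $e^{-mg(0)}$ on all these matrices.

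Chebyshev iteration needs no reductions, but can be far slower. Suppose $A$ is Hermitian with spectrum in $[a,2a]\cup\{1\}$, where $a\le1/10$, and let $\eta=a/10$. The polynomial $(1-z)(1-2z/3a)$ shows that $g(0)\ge\frac12\log\frac52$. The Chebyshev rate on $[a,1]$ is only $\Theta(\sqrt a)$. The difficulty is to discover such structure, which may be nested on many scales, in few rounds.

\section{Machine model}\label{s:model}

Vectors of length $n$ are distributed over $P$ processors. There are three operations on them, with arbitrary errors subject to these bounds:
\begin{enumerate}
\item A product $Av$ has error at most $u\|v\|$.
\item A linear combination $\sum c_iv_i$ has error at most $u\sum|c_i|\,\|v_i\|$. This includes rounding the coefficients.
\item A \emph{reduction} delivers the inner products $v_i^*v_j$ of a list of vectors to all processors, each with error at most $u\|v_i\|\,\|v_j\|$. We keep the computed Gram matrix Hermitian.
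\end{enumerate}
The same bounds then hold for $n\times2$ blocks. For our algorithms, floating-point arithmetic with unit roundoff $u/O(n^{3/2}+m)$ satisfies them, barring overflow and underflow. So $O(\beta\log M)$ bits meet our assumption on $u$.

Computations on the results of reductions are called \emph{scalar work}. Every processor does them redundantly, exactly or to as many bits as needed. They involve no vectors of length $n$ and no communication.

\section{The algorithms}\label{s:alg}

\subsection{A basis from an enclosure}

Suppose we know a compact set $K$ with $\Lambda_\rho\subseteq K\subseteq\DD$. We first replace $K$ by finitely many nodes. Appendix \ref{a:nodes} proves the following.

\begin{lemma}\label{l:nodes}
For $1\le d\le2m$ there is a set $Z$, with $d<|Z|\le M^4$ and each point within $2\rho$ of $K$, such that every polynomial $f$ of degree at most $d$ satisfies
\[
|f|\le2M^2\|f\|_Z\quad\text{on }K\cup Z .
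\]
For the sets $K$ produced by Algorithm \ref{alg:enc}, computing $Z$ takes a number of bit operations polynomial in $m$ and $\log(1/u)$.
\end{lemma}

Let $\phi_0=1,\phi_1,\dots,\phi_d$ be the orthonormal polynomials for $\|\cdot\|_Z$. They satisfy
\[
H_{j+1,j}\,\phi_{j+1}(z)=z\phi_j(z)-\sum_{i\le j}H_{ij}\phi_i(z),
\]
with $H_{j+1,j}>0$ and $|H_{ij}|\le3$. Starting from a vector or block $V_0$, we compute
\begin{equation}\label{eq:rec}
W_j:=AV_j,\qquad V_{j+1}:=\Bigl(W_j-\sum_{i\le j}H_{ij}V_i\Bigr)\Big/H_{j+1,j}.
\end{equation}
From now on $V_j$ and $W_j$ denote the computed quantities. The coefficients are known in advance, so \eqref{eq:rec} needs no reductions.

\subsection{An enclosure from a basis}

Take $V_0=G$, a block of two probe vectors. If $(A-zI)X\approx G$ has a solution of moderate size, then $z$ should not be close to the spectrum. For $z\in\DD$ and $c\in\CC^d$, put
\[
X=\sum_{j<d}c_jV_j,\qquad R=G-(A-zI)X,\qquad J_z(c)=\|R\|^2+4\rho^2\|X\|^2 .
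\]
Let $\hat J_z(c)$ be the value obtained by replacing $AV_j$ with $W_j$ and expanding in the computed inner products. One reduction determines $\hat J_z(c)$ for all $z$ and $c$. Define
\[
Q_z(c)=\hat J_z(c)+2\nu^2\|c\|^2 .
\]
The last term rejects coefficients large enough to exploit roundoff.

\begin{algorithm}[h]
\caption{\textsc{Enclose}}\label{alg:enc}
\begin{algorithmic}[1]
\Require degree $1\le d\le m$, probes $G\in\CC^{n\times2}$
\State $T:=\lceil\log_\beta d\rceil$, \ $d_t:=\lceil d/\beta^{T-t}\rceil$ for $0\le t\le T$, \ $K:=\DD$
\For{$t=1$ to $T$}
\State Compute nodes for $K$ and degree $d_t$, and their coefficients $H_{ij}$
\State Run \eqref{eq:rec} from $V_0=G$ to get $V_j,W_j$ for $j<d_t$
\State Compute all inner products of these blocks \Comment{one reduction}
\State $K:=\{z\in\DD:\ \min_cQ_z(c)\ge\xi^2/4\}$
\EndFor
\State \Return $K$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
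\caption{\textsc{Solve}}\label{alg:solve}
\begin{algorithmic}[1]
\Require $K$ from Algorithm \ref{alg:enc}, shift $z\in\DD$, right-hand side $b$
\State Compute nodes $Z$ for $K$ and degree $m$, and their coefficients $H_{ij}$
\State Find $c\in\CC^m$ minimizing
$\Phi^2=\bigl\|1-(w-z)\sum_{j<m}c_j\phi_j(w)\bigr\|_Z^2+u^2\|c\|^2$
\State Run \eqref{eq:rec} from $V_0=b$, and \Return $x:=\sum_{j<m}c_jV_j$
\end{algorithmic}
\end{algorithm}

\section{Numerical stability and convergence}\label{s:stab}

\subsection{Stability of the basis}

For any polynomial $f$ and $0<s\le1$,
\begin{equation}\label{eq:fA}
\|f(A)\|\le8s^{-2}\max_{\Lambda_s}|f|.
\end{equation}
To see this, let $\chi(z)$ equal $1$ where $\sigma_{\min}(A-zI)\le s/2$, equal $0$ where it is at least $s$, and be linear in $\sigma_{\min}$ in between. The Cauchy--Green formula gives $f(A)=\pi^{-1}\int f\,\bar\partial\chi\,(A-zI)^{-1}$, integrated with respect to area. Here $|\bar\partial\chi|\le1/s$. Its support has area at most $4\pi$, and the resolvent has norm at most $2/s$ there.

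\begin{lemma}\label{l:basis}
If $\Lambda_\rho\subseteq K$, then for any $V_0$ the recurrence \eqref{eq:rec} satisfies
\[
\|V_j-\phi_j(A)V_0\|\le uM^{150}\|V_0\|,\qquad
\|V_j\|,\|W_j\|\le M^{53}\|V_0\|.
\]
\end{lemma}

\begin{proof}
Write $f[z,w]=(f(z)-f(w))/(z-w)$. By Lemma \ref{l:nodes}, $|\phi_j|\le2M^2$ on $\Lambda_\rho\cup Z$. Hence
\[
|\phi_j[z,w]|\le8M^2/\rho\qquad(z\in\Lambda_{\rho/2},\ w\in Z).
\]
This is immediate if $|w-z|\ge\rho/2$. Otherwise, apply the maximum principle on the disk of radius $\rho/2$ about $z$, which lies in $\Lambda_\rho$.

Let $\psi_{ji}(z)=|Z|^{-1}\sum_{w\in Z}\phi_j[z,w]\,\overline{\phi_i(w)}$. It vanishes for $i\ge j$, and is bounded by $8M^2/\rho$ on $\Lambda_{\rho/2}$. So \eqref{eq:fA} gives
\[
\|\phi_j(A)\|\le16M^2\rho^{-2},\qquad\|\psi_{ji}(A)\|\le256M^2\rho^{-3}.
\]
Taking divided differences of the recurrence for $\phi_j$, and using orthonormality, gives
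\[
H_{j+1,j}\psi_{j+1,i}=z\psi_{ji}-\sum_{k\le j}H_{kj}\psi_{ki}+\delta_{ij}.
\]
The computed vectors satisfy $H_{j+1,j}V_{j+1}=AV_j-\sum_kH_{kj}V_k+F_j$, where $F_j$ collects the local errors. Therefore
\[
V_j=\phi_j(A)V_0+\sum_{i<j}\psi_{ji}(A)F_i .
\]
Put $B=32M^2\rho^{-2}\|V_0\|$, and assume inductively that $\|V_i\|\le B$ for $i<j$. Then $\|F_i\|\le(3i+6)uB\le uMB$. The sum is at most
\[
2m\cdot256M^2\rho^{-3}\cdot uMB\le u\rho^{-6}\|V_0\|=uM^{150}\|V_0\|.
\]
This gives $\|V_j\|\le B$ and closes the induction. Finally, $\|W_j\|\le2B\le M^{53}\|V_0\|$.
\end{proof}

\subsection{The probes}

Call $G$ \emph{good} if $\|G\|\le M$ and, for each $z\in\Lambda_\rho$, some unit vector $w$ satisfies
\[
\|w^*(A-zI)\|\le2\rho,\qquad\|w^*G\|\ge\xi .
\]
This is the only place where randomness enters.

\begin{lemma}\label{l:probe}
A standard complex Gaussian $n\times2$ matrix, rounded to working precision, is good with probability at least $1-\delta$.
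\end{lemma}

\begin{proof}
A maximal $\rho$-separated subset of $\Lambda_\rho$ has at most $25\rho^{-2}$ points. For each such point $z_j$, fix a unit $w_j$ with $\|w_j^*(A-z_jI)\|\le\rho$. Before rounding, $\|w_j^*G\|^2$ has density $xe^{-x}$, so $\|w_j^*G\|<2\xi$ has probability at most $8\xi^4$. The union of these events has probability at most $200M^{-2}\le\delta/2$. By Markov's inequality, $\|G\|>M/2$ has probability at most $8n/M^2\le\delta/2$. Rounding changes $G$ by at most $uM\le\xi$. Every $z\in\Lambda_\rho$ is within $\rho$ of some $z_j$, and we take $w=w_j$.
\end{proof}

\subsection{One reduction multiplies the degree by $\beta$}

Fix any polynomial $p$ admitted in \eqref{eq:g}. Let $h(z)$ be the mean of $(\deg p)^{-1}\log^+|p|$ over the disk of radius $\eta/4$ about $z$. The algorithms do not depend on $p$, so we may take a supremum over $p$ at the end. Appendix \ref{a:peak} proves the following.

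\begin{lemma}\label{l:peak}
\begin{enumerate}
\item[(a)] We have $h\ge(\deg p)^{-1}\log^+|p|$ everywhere, $h=0$ on $\Lambda_{\eta/2}$, and $h\le\log M$ on $\DD$. Within $|z|\le4$, the function $mh$ changes by at most $1$ over a distance $2M^{-2}$.
\item[(b)] For $z\in\DD$ and $1\le d\le m$, there is a polynomial $y$ of degree less than $d$ such that, with $q(w)=1-(w-z)y(w)$ and for all $|w|\le3$,
\[
|q(w)|\le M^5e^{d(h(w)-h(z))},\qquad
|y(w)|\le M^8\max\{1,e^{d(h(w)-h(z))}\}.
\]
\end{enumerate}
\end{lemma}

Say that $K$ has \emph{order $d$} if
\[
\Lambda_\rho\subseteq K\subseteq\DD\qquad\text{and}\qquad dh\le22\log M\ \text{ on }K .
\]
The key step is that the constant $22$ does not deteriorate from one round to the next. The old enclosure controls only the size of the coefficients $c$. The size of the residual is controlled by the true pseudospectrum.

\begin{lemma}\label{l:round}
Let $G$ be good and let $K$ have order $d'$. One round of Algorithm \ref{alg:enc} with degree $d\le\min\{\beta d',m\}$ produces a set of order $d$.
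\end{lemma}

\begin{proof}
\emph{Roundoff in $Q_z$.} By Lemma \ref{l:basis}, all $V_j$ and $W_j$ have norm at most $M^{54}$. Put $S=M^{54}(1+3\|c\|_1)$. Replacing $AV_j$ by $W_j$ changes $\|R\|^2$ by at most $2uS^2$. The inner product errors contribute at most $(1+4\rho^2)uS^2$. Thus
\begin{equation}\label{eq:gram}
|\hat J_z(c)-J_z(c)|\le4uS^2\le uM^{109}(1+\|c\|^2)\le\nu^2(1+\|c\|^2),
\end{equation}
and so
\begin{equation}\label{eq:Q}
J_z(c)+\nu^2(\|c\|^2-1)\le Q_z(c)\le J_z(c)+\nu^2(3\|c\|^2+1).
\end{equation}
In particular the quadratic part of $Q_z$ is positive definite, and the minimum exists and is continuous in $z$.

\emph{No point of $\Lambda_\rho$ is discarded.} Let $z\in\Lambda_\rho$, with $w$ as in the definition of good. For any $c$,
\[
\xi\le\|w^*G\|\le\|R\|+2\rho\|X\|.
\]
Hence $J_z(c)\ge\xi^2/2$, and $Q_z(c)\ge\xi^2/2-\nu^2\ge\xi^2/4$.

\emph{Every $z\in\DD$ with $dh(z)>22\log M$ is discarded.} Take $y$ and $q$ from Lemma \ref{l:peak}(b), and write $y=\sum_{j<d}c_j\phi_j$. The nodes are within $2\rho$ of $K$, so $dh\le22\beta\log M+1$ on $Z$. Therefore
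\[
\|c\|=\|y\|_Z\le M^{22\beta+9},\qquad\nu\|c\|\le M^{-14}.
\]
On $\Lambda_{\eta/2}$ we have $h=0$, so $|q|\le M^{-17}$ and $|y|\le M^8$ there. Apply \eqref{eq:fA} with $s=\eta/2$, noting that $32\eta^{-2}\le M^2$ and $\|G\|\le M$:
\[
\|q(A)G\|\le M^{-14},\qquad\|y(A)G\|\le M^{11}.
\]
By Lemma \ref{l:basis}, $\|X-y(A)G\|\le\|c\|_1uM^{151}\le M^{161-128\beta}\le M^{-95}$. Since $q(A)G=G-(A-zI)y(A)G$, we get $\|R\|\le2M^{-14}$ and $\|X\|\le2M^{11}$. So $J_z(c)\le20M^{-28}$, and \eqref{eq:Q} gives $Q_z(c)\le24M^{-28}<\xi^2/4$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{t:enc}
Let $\|A\|\le1$ and $u\le M^{-150\beta}$, and let $G$ be good. Algorithm \ref{alg:enc} uses $\lceil\log_\beta d\rceil$ reductions and at most $6d$ products with $A$. It returns a set $K$ with
\[
\Lambda_\rho\ \subseteq\ K\ \subseteq\ \{z:\ g(z)\le22(\log M)/d\}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:peak}(a), $\DD$ has order $d_0=1$. Since $d_t\le\beta d_{t-1}$, Lemma \ref{l:round} shows that the final set has order $d$. This holds for every $p$, and $g\le\sup_ph$. The number of products is $2\sum_{t\ge1}d_t\le2(2d+T)\le6d$.
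\end{proof}

\begin{theorem}\label{t:main}
Under the same hypotheses, for every $z\in\DD$ and every $b$, Algorithm \ref{alg:solve} uses fewer than $m$ products with $A$ and no reductions. It returns $x$ with
\[
\|b-(A-zI)x\|\le M^{161+22m/d}\bigl(e^{-mg(z)}+u\bigr)\|b\|.
\]
\end{theorem}

\begin{proof}
Let $y_*=\sum c_j\phi_j$ be the minimizer, and let $q_*=1-(w-z)y_*$. Lemma \ref{l:nodes} and \eqref{eq:fA} give $\|q_*(A)\|\le16M^{52}\|q_*\|_Z$. Lemma \ref{l:basis} and the error in the final sum give $\|x-y_*(A)b\|\le uM^{151}\|c\|\,\|b\|$. Since $\|A-zI\|\le3$,
\begin{equation}\label{eq:apriori}
\|b-(A-zI)x\|\le M^{152}\,\Phi\,\|b\|.
\end{equation}
To bound the minimum $\Phi$, use the polynomials of Lemma \ref{l:peak}(b) with degree $m$. The set $K$ has order $d$, so $e^{mh}\le eM^{22m/d}$ on $Z$. Hence
\[
\Phi\le\|q\|_Z+u\|y\|_Z\le eM^{8+22m/d}\bigl(e^{-mh(z)}+u\bigr).
\]
Now optimize over $p$.
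\end{proof}

Taking $\beta=2$ and $d=\lceil\theta m/6\rceil$, and using \eqref{eq:bench} and Lemma \ref{l:probe}, proves \eqref{eq:intro}. The degree need not be known in advance, because the bound \eqref{eq:apriori} is computable by scalar work. One may define $M$ from an upper bound on the degree, run rounds with degrees $\beta,\beta^2,\dots$, and stop when $\Phi$ is small enough.

Iterative refinement removes the prefactor from the attainable accuracy. It also needs no reductions.

\begin{corollary}\label{c:refine}
Suppose $\tau=M^{161+22m/d}(e^{-mg(0)}+u)\le1/4$. Start from $x_0=0$, and update by $x_{j+1}=x_j+\textsc{Solve}(b-Ax_j)$ with $z=0$, all in working precision. Then
\[
\|b-Ax_j\|\le(2\tau)^j\|b\|+10u\bigl(\|b\|+\|A^{-1}b\|\bigr).
\]
\end{corollary}

\begin{proof}
Since $g(0)>0$, we have $\|A^{-1}\|\le1/\eta$. Also $u/\eta\le\tau/100$. Let $r_j$ be the exact residual. Its computed value $\hat r$ has error at most $3u(\|b\|+\|x_j\|)$. The correction solves for $\hat r$ with residual at most $\tau\|\hat r\|$, and so has norm at most $2\|\hat r\|/\eta$. Including the error in the update,
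\[
\|r_{j+1}\|\le1.1\tau\|r_j\|+5u(\|b\|+\|x_j\|).
\]
Substituting $\|x_j\|\le\|A^{-1}b\|+\|r_j\|/\eta$ gives $\|r_{j+1}\|\le2\tau\|r_j\|+5u(\|b\|+\|A^{-1}b\|)$. Sum the geometric series.
\end{proof}

\section{Performance model}\label{s:perf}

\subsection{General matrices}
A round of degree $d_t$ stores $O(d_t)$ vectors, does $O(nd_t^2)$ vector flops, and reduces $O(d_t^2)$ words. The totals, including Algorithm \ref{alg:solve}, are $O(m)$ vectors, $O(nm^2)$ flops and $O(m^2)$ words. These have the same order as in $m$ steps of GMRES.

\subsection{Hermitian matrices}

\begin{corollary}
For Hermitian $A$, Theorems \ref{t:enc} and \ref{t:main} hold for real $z$, with $\Lambda_\rho\cap\mathbb{R}$ in place of $\Lambda_\rho$ and with larger absolute constants. Only $O(1)$ vectors, $O(nm)$ vector flops and $O(m)$ reduced words are needed.
\end{corollary}

\begin{proof}
Intersect each enclosure with $\mathbb{R}$ and use real nodes. Then \eqref{eq:rec} is a three-term recurrence. The set $K$ contains $[\lambda-\rho,\lambda+\rho]$ for each eigenvalue $\lambda$. By Bernstein's inequality, a polynomial of degree at most $2m$ is at most $(1+2/M)^{2m}\le2$ times larger on $|z-\lambda|\le\rho/M$ than on this interval. So Lemma \ref{l:basis} and \eqref{eq:apriori} hold with $\rho/M$ in place of $\rho$ in their proofs, and hence with larger exponents.

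In a round of degree $d$, build the basis up to degree $2d$ and reduce only the moments $\operatorname{Re}\langle G,V_j\rangle$. Redefine $J_z(c)$ using $X=y(A)G$, where $y=\sum_{j<d}c_j\phi_j$. Then $J_z(c)=\langle G,f(A)G\rangle$, where
\[
f(x)=|1-(x-z)y(x)|^2+4\rho^2|y(x)|^2\qquad(x\in\mathbb{R})
\]
has degree at most $2d$ and $\|f\|_Z\le M^5(1+\|c\|^2)$. Expanding $f$ in the $\phi_j$ and using the computed moments defines $\hat J_z(c)$, with error $uM^{O(1)}(1+\|c\|^2)$. This replaces \eqref{eq:gram}, and the rest of the argument is unchanged. The local parts of the moments, and the solution $x$, are accumulated as the $V_j$ are generated.
\end{proof}

\subsection{Messages}
Let $A$ be a nearest-neighbor stencil on a mesh of fixed dimension, and let each processor own a cube of side $s$. With ghost zones of depth $s$, the matrix powers kernel \cite{DHMY} runs $s$ steps of \eqref{eq:rec} per exchange with neighbors, at a constant factor in redundant work. The whole solve then takes
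\[
O(m/s+\log m\,\log P)
\]
messages along the critical path, compared with $\Theta(m\log P)$ for CG or GMRES. Here $s$ is set by the geometry of the partition, and stability places no limit on it.

\section{Lower bounds on communication}\label{s:lower}

A \emph{Krylov method of size $D$} starts from the vector $\one=(1,\dots,1)^T$ and uses the operations of Section \ref{s:model}. It forms polynomials in $A$ of degree at most $D$, and includes at most $D$ vectors in each reduction. It learns about $A$ only through reductions. It may be randomized, and its scalar work is unlimited. Our matrices will be diagonal, so $\one$ has the same component along every eigenvector.

The idea is to hide each level of a nested spectrum inside a tiny interval at a random position. Until that position is known, any polynomial the method forms is nearly of low degree on the interval. Its low-order moments reveal nothing about the deeper levels.

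\begin{theorem}\label{t:lower}
Let $N\ge2$, $r\ge1$, $n=N^r$ and $D\ge\max\{n,100\}$ be integers, and let $\varepsilon=D^{-11r}$. There is a random real diagonal $n\times n$ matrix $A$, with $\|A\|\le1$, that has the following properties.
\begin{enumerate}
\item[(a)] Run Algorithm \ref{alg:enc} with $G=[\one,0]$, $\eta=\varepsilon^2/2$, and suitable $m=d=O(nr\log D)$ and $M=D^{O(r)}$. Whenever $u\le M^{-150\beta}$, every real point of $K$ is within $\varepsilon$ of an eigenvalue.
\item[(b)] Let $u\ge D^{-N}$. For any Krylov method of size $D$ with fewer than $r$ reductions, there are admissible errors under which its output is within $\varepsilon$ of an eigenvalue with probability less than $1/10$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega=D^{-8}$, and let $a_1,\dots,a_r$ be independent and uniform on $[-\frac12,\frac12]$. With $T_N$ the Chebyshev polynomial, put
\[
F_t(y)=T_N\bigl((y-a_t)/\omega\bigr),\qquad P_0(x)=x,\qquad P_t=F_t\circ P_{t-1}.
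\]
The full preimage of $[-1,1]$ under $F_t$ is $[a_t-\omega,a_t+\omega]$. So the $n$ zeros of $P_r$ lie in $[-1,1]$. They are the diagonal entries of $A$.

\emph{A derivative bound.} If $\lambda$ is an eigenvalue and $|z-\lambda|\le\varepsilon$, then
\begin{equation}\label{eq:lip}
|P_t(z)-P_t(\lambda)|\le D^{11t}|z-\lambda|\qquad(0\le t\le r).
\end{equation}
Indeed, Markov's inequality gives $|T_N^{(k)}|\le N^{2k}$ on $[-1,1]$. By Taylor expansion, $|T_N(s')-T_N(s)|\le2N^2|s'-s|$ for $s\in[-1,1]$ and $|s'-s|\le N^{-2}$. Inductively, the two arguments of $T_N$ at step $t$ differ by at most $D^{-3}\le N^{-2}$, and $2N^2/\omega\le D^{11}$.

\emph{Proof of (a).} The block $G$ is good, with $w$ a coordinate vector. By \eqref{eq:lip}, $|P_r|\le\varepsilon/2$ on $\Lambda_\eta$. Choose $d\ge22n\log_2M$, which is consistent with the stated sizes. Theorem \ref{t:enc} then gives $|P_r|\le M^{22n/d}\varepsilon/2\le\varepsilon$ on $K$.

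Suppose $y$ is real and $|F_t(y)-y'|\le\varepsilon$, with $y'\in[-\frac58,\frac58]$. Then $y=a_t+\omega\cos\varphi$ and $|\cos N\varphi|\le\frac34$. Changing $N\varphi$ by at most $2\varepsilon$ makes its cosine equal $y'$. So some $y_*\in[-\frac58,\frac58]$ has $F_t(y_*)=y'$ and $|y-y_*|\le\varepsilon$. Apply this for $t=r,\dots,1$, starting with $y'=0$. Every real point of $K$ is thus within $\varepsilon$ of a zero of $P_r$.

\emph{Proof of (b).} Let all vector operations be exact. We use one algebraic fact. If $F$ has degree $k$ and $f$ is a polynomial, then the average of $f$ over the roots of $F(x)=y$ is a polynomial in $y$ of degree at most $(\deg f)/k$. To prove it, expand $f=\sum f_iF^i$ with $\deg f_i<k$. By Newton's identities, the average of $f_i$ does not depend on $y$.

Consider reduction number $t+1\le r-1$, applied to vectors $v_i=q_i(A)\one$. Let $\bar q_i$ have the conjugate coefficients of $q_i$, and let $f_{ij}(y)$ be the average of $\bar q_iq_j$ over the roots of $P_t(x)=y$. This is a polynomial of degree at most $2D$. On $[-1,1]$ those roots are real, so $f_{ii}\ge0$ and $|f_{ij}|^2\le f_{ii}f_{jj}$ there. Moreover,
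\[
v_i^*v_j=n\int f_{ij}\,d\mu,
\]
where $\mu$ is the distribution of $P_t(\lambda)$ for a uniformly chosen eigenvalue $\lambda$.

Write $a=a_{t+1}$, and let $\mu_0$ be uniform on the zeros of $F_{t+1}$. The measure $\mu$ is a mixture of uniform measures on fibers $F_{t+1}^{-1}(y')$ with $y'\in[-1,1]$. So $\mu$ and $\mu_0$ are both supported in $[a-\omega,a+\omega]$. By the algebraic fact, they agree on polynomials of degree less than $N$.

Define an \emph{ideal run}, in which this reduction returns $n\int f_{ij}\,d\mu_0$. Fix the random bits of the method. By induction, the $f_{ij}$ in the ideal run depend only on $a_1,\dots,a_t$, and the answers only on $a_1,\dots,a_{t+1}$. Hence, except with probability $D^2\cdot2D\cdot2D^{-5}=4D^{-2}$, the point $a$ is at least $D^{-5}$ from every zero of every nonzero $f_{ij}$. In that case, factoring $f_{ij}$ shows
\[
\tfrac12|f_{ij}(a)|\le|f_{ij}(y)|\le2|f_{ij}(a)|
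\qquad\text{for complex }y\text{ with }|y-a|\le D^{-6}/4 .
\]
The ratio of $\omega$ to this radius is at most $1/(25D)$. By Cauchy's estimates, on $[a-\omega,a+\omega]$ the polynomial $f_{ij}$ is within $4|f_{ij}(a)|(25D)^{-N}$ of its Taylor polynomial of degree $N-1$ at $a$. Also $\|v_i\|^2\ge nf_{ii}(a)/2$, so $n|f_{ij}(a)|\le2\|v_i\|\,\|v_j\|$. The ideal answer therefore has error at most
\[
16(25D)^{-N}\|v_i\|\,\|v_j\|\le u\|v_i\|\,\|v_j\|,
\]
and is admissible.

Let the machine return the ideal answer whenever it is admissible, and the exact answer otherwise. The actual run equals the ideal run except with probability $4rD^{-2}\le0.04$. The output $\hat x$ of the ideal run is independent of $a_r$. If it is within $\varepsilon$ of an eigenvalue, then \eqref{eq:lip} gives $|P_{r-1}(\hat x)-a_r|\le\omega+D^{-11}\le2\omega$. This has probability at most $4\omega$.
\end{proof}

\begin{corollary}\label{c:tight}
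Fix an integer $C\ge2$. Take $N=r^2$, $D=n^C$ and $u=D^{-N}$, so that the precision is $O(\log^3m)$ bits. For large $r$, the number of reductions necessary and sufficient for a Krylov method of size $D$ to find an eigenvalue of these matrices to within $\varepsilon$ is $\Theta(\log m/\log\log m)$.
\end{corollary}

\begin{proof}
Here $\log m=\Theta(r\log r)$, so part (b) gives the lower bound. Since $\log M=O(r\log D)$ and $\log(1/u)=r^2\log D$, we may take $\beta=\Theta(r)$. Algorithm \ref{alg:enc} then uses $\lceil\log_\beta m\rceil=O(r)$ reductions, and its size is $O(m)$, which is at most $D$ for large $r$.
\end{proof}

\appendix
\section*{Appendix}

\section{Choosing the nodes}\label{a:nodes}

\begin{proof}[Proof of Lemma \ref{l:nodes}]
Let $v(z)=(1,z,\dots,z^d)^T$, and define
\[
\Gamma=\sum_{w\in Z}v(w)v(w)^*,\qquad
\kappa(z)=v(z)^*\Gamma^{-1}v(z)=\max_{\deg f\le d}\frac{|f(z)|^2}{\sum_{w\in Z}|f(w)|^2}.
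\]
Start with the nodes $z_0+j\rho/d$ for $0\le j\le d$, where $z_0$ is within $\rho$ of $K$. While some $z\in K$ has $\kappa(z)>4$, add a node $z'$ within $\rho$ of $z$ that has $\kappa(z')\ge2$. It is new, because $\kappa\le1$ on $Z$.

Each addition multiplies $\det\Gamma$ by $1+\kappa(z')\ge3$. Initially $\det\Gamma\ge(\rho/d)^{d(d+1)}$, by the Vandermonde formula. Always $\det\Gamma\le(9^d|Z|)^{d+1}$, by Hadamard's inequality. So the loop stops with $|Z|=O(d^2\log M)\le M^4$. At that point $|f|\le2|Z|^{1/2}\|f\|_Z$ on $K\cup Z$.

For the cost, the initial determinant and trace bounds give $\|\Gamma^{-1}\|\le M^{O(d^2)}$, and this norm never increases. Rounding $z$ to $O(d^2\log M)$ bits thus changes $\sqrt\kappa$ by less than $1/2$, and gives a valid $z'$. We may also round the computed inner products to multiples of $u$, which \eqref{eq:gram} tolerates.

The minimum of $Q_z$ is a ratio of two determinants with positive denominator. So each loop test asks about a fixed number of polynomial inequalities in two real variables, of degree $O(m)$, with rational coefficients of polynomial length. Such a system can be decided, and a solution approximated to polynomially many bits, in polynomial time \cite{BPR}.
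\end{proof}

\section{Peak polynomials}\label{a:peak}

We use the one-variable case of \cite[Theorem 4.4.2]{Hormander}. If $\varphi$ is subharmonic on $\CC$ and $\int|f|^2e^{-\varphi}<\infty$, then $\bar\partial v=f$ has a locally square-integrable solution with
\begin{equation}\label{eq:horm}
\int|v|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int|f|^2e^{-\varphi}.
\end{equation}
The integrals are with respect to area.

\begin{proof}[Proof of Lemma \ref{l:peak}]
(a) The function $h_0=(\deg p)^{-1}\log^+|p|$ is subharmonic and vanishes on $\Lambda_\eta$. So $h$ is subharmonic, $h\ge h_0$, and $h=0$ on $\Lambda_{\eta/2}$. The set $\Lambda_\eta$ contains the disk of radius $\eta$ about an eigenvalue $\lambda$. The maximum principle outside this disk gives $h_0(w)\le\log^+(|w-\lambda|/\eta)$. Hence
\begin{equation}\label{eq:hgrow}
h(w)\le\log\bigl((|w|+2)/\eta\bigr).
\end{equation}
Moving a disk of radius $\eta/4$ a distance $t$ changes a fraction at most $8t/(\pi\eta)$ of its area. On the disks centered in $|w|\le4$ we have $0\le h_0\le6/\eta$. So $h$ has Lipschitz constant at most $16/\eta^2$ there, and $16m/\eta^2\le M^2/2$.

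(b) Put $s=M^{-2}$. Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ for $|w-z|\le s$ and to $0$ for $|w-z|\ge2s$, with $|\bar\partial\chi|\le1/s$. Apply \eqref{eq:horm} with
\[
f=\bar\partial\chi,\qquad\varphi(w)=2(d-1)h(w)+2\log|w-z|.
\]
By (a), the right side of \eqref{eq:horm} is $O(s^{-2})e^{-2(d-1)h(z)}$. The function $q=\chi-v$ is entire. Near $z$, the function $v$ is holomorphic and $|v|^2/|w-z|^2$ is integrable. So $v(z)=0$ and $q(z)=1$. By \eqref{eq:hgrow}, $|q|^2|w|^{-2d-4}$ is integrable near infinity. So $q$ is a polynomial of degree at most $d$.

Restricting \eqref{eq:horm} to $|w|\le4$, and adding the contribution of $\chi$, gives
\[
\int_{|w|\le4}|q|^2e^{-2(d-1)h}=O(s^{-2})\,e^{-2(d-1)h(z)}.
\]
For $|w|\le3$, apply the mean value inequality to $|q|^2$ on the disk of radius $s$ about $w$. Using (a) again,
\[
|q(w)|\le O(s^{-2})\,e^{(d-1)(h(w)-h(z))}\le M^5e^{d(h(w)-h(z))},
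\]
since $e^{h(z)}\le4/\eta$.

Finally, let $y(w)=(1-q(w))/(w-z)$. For $|w-z|\ge s$, the bound on $y$ follows from the bound on $q$. On $|w-z|=s$ we have $|y|\le M^2(1+eM^5)\le M^8$, and the maximum principle covers the interior.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BHR} Z. Bai, D. Hu and L. Reichel, A Newton basis GMRES implementation, IMA J. Numer. Anal. 14 (1994).
\bibitem{BT} C. Ballew and T. Trogdon, The Akhiezer iteration, arXiv:2312.02384.
\bibitem{BGH} M. Barnsley, J. Geronimo and A. Harrington, Orthogonal polynomials associated with invariant measures on Julia sets, Bull. Amer. Math. Soc. 7 (1982).
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BNT} P. Brubeck, Y. Nakatsukasa and L. N. Trefethen, Vandermonde with Arnoldi, SIAM Rev. 63 (2021).
\bibitem{Carson} E. Carson, An adaptive $s$-step conjugate gradient algorithm with dynamic basis updating, arXiv:1908.04081.
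\bibitem{CD} E. Carson and J. Demmel, Accuracy of the $s$-step Lanczos method for the symmetric eigenproblem in finite precision, SIAM J. Matrix Anal. Appl. 36 (2015).
\bibitem{CM} E. Carson and Y. Ma, On the backward stability of $s$-step GMRES, arXiv:2409.03079.
\bibitem{CG89} A. Chronopoulos and C. Gear, $s$-step iterative methods for symmetric linear systems, J. Comput. Appl. Math. 25 (1989).
\bibitem{DGHL} J. Demmel, L. Grigori, M. Hoemmen and J. Langou, Communication-optimal parallel and sequential QR and LU factorizations: theory and practice, arXiv:0806.2159.
\bibitem{DHMY} J. Demmel, M. Hoemmen, M. Mohiyuddin and K. Yelick, Avoiding communication in sparse matrix computations, IPDPS 2008.
\bibitem{Dixon} J. Dixon, Estimating extremal eigenvalues and condition numbers of matrices, SIAM J. Numer. Anal. 20 (1983).
\bibitem{FF} B. Fischer and R. Freund, On adaptive weighted polynomial preconditioning for Hermitian positive definite matrices, SIAM J. Sci. Comput. 15 (1994).
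\bibitem{Greenbaum} A. Greenbaum, Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences, Linear Algebra Appl. 113 (1989).
\bibitem{Hoemmen} M. Hoemmen, \emph{Communication-avoiding Krylov subspace methods}, PhD thesis, UC Berkeley, 2010.
\bibitem{Hormander} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{IE} D. Imberti and J. Erhel, Varying the $s$ in your $s$-step GMRES, Electron. Trans. Numer. Anal. 47 (2017).
\bibitem{Manteuffel} T. Manteuffel, Adaptive procedure for estimating parameters for the nonsymmetric Tchebychev iteration, Numer. Math. 31 (1978).
\bibitem{MMS} C. Musco, C. Musco and A. Sidford, Stability of the Lanczos method for matrix function approximation, SODA 2018.
\bibitem{NRT} N. Nachtigal, L. Reichel and L. N. Trefethen, A hybrid GMRES algorithm for nonsymmetric linear systems, SIAM J. Matrix Anal. Appl. 13 (1992).
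\bibitem{Saad} Y. Saad, Least squares polynomials in the complex plane and their use for solving nonsymmetric linear systems, SIAM J. Numer. Anal. 24 (1987).
\bibitem{TE} L. N. Trefethen and M. Embree, \emph{Spectra and Pseudospectra}, Princeton University Press, 2005.
\bibitem{Wynn} H. Wynn, The sequential generation of $D$-optimum experimental designs, Ann. Math. Statist. 41 (1970).
\bibitem{XAD} Z. Xu, J. Alonso and E. Darve, A numerically stable communication-avoiding $s$-step GMRES algorithm, arXiv:2303.08953.
\end{thebibliography}

\end{document}
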